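\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Quantum annealing with local reinforcement solves the XORSAT problem in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quantum reinforcement algorithm feeds information about the state of a quantum annealer back into its Hamiltonian. Path-integral Monte Carlo simulations have shown that local feedback of this kind raises the success probability on the random regular XORSAT problem, although the probability still decays exponentially with the number $N$ of spins. Here we prove that a local reinforcement can remove the exponential decay. The reinforcement term of each spin is fixed by three earlier measurements of the same spin, and couples it to at most one of three auxiliary spins. The problem Hamiltonian is left unchanged, and the controller neither knows the clauses nor computes an energy. For every satisfiable instance of bounded degree, $O(N^2)$ runs of polynomial duration, with polynomially bounded fields, produce a solution with probability at least $1-2^{-N}$. The result holds for the Schr\"odinger dynamics with projective measurements, even if each run is corrupted with a small constant probability. With two samples in place of three, the success probability of the error-free rule is exponentially small. The polynomial bounds are of high degree, and no speedup over classical linear algebra is claimed.
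\end{abstract}

\maketitle

\section{Introduction}\label{S0}
The XOR-satisfiability (XORSAT) problem is a standard test for physical optimization algorithms. It is a linear system over the binary field, so Gaussian elimination solves it efficiently, but its energy landscape is glassy \cite{MM}. Cavity calculations and quantum Monte Carlo simulations indicate that quantum annealing (QA) meets a first-order transition with an exponentially small gap on random instances \cite{Jorg,Hen,Farhi}. Exponential run times were also found for quasi-greedy dynamics \cite{Bellitti,Bernaschi} and for all the classical and quantum solvers in the benchmark study of Ref.~\cite{Kowalsky}. A power law has been reported for simulations of a laser-based solver, on the basis of numerical fits \cite{Meirzada}.

Ramezanpour proposed to assist the annealing with a reinforcement term that depends on the current state of the system \cite{QR17}. In Ref.~\cite{QR18}, a local version of this quantum reinforcement (QR) algorithm was simulated by path-integral Monte Carlo on random regular XORSAT instances with a few hundred spins. It succeeded much more often than simulated QA, but its success probability still decreased exponentially with the size. The study assumed thermal equilibrium and left open the effect of the measurements that the feedback requires. Later work considered reinforced quantum walks and noisy quantum search \cite{QR22,QR26}, and the cost of evaluating the reinforcement term remains an obstacle \cite{QNN}. Exact feedback of the wave function amounts to nonlinear quantum mechanics, which is known to be extremely powerful \cite{AL}. Methods that use only measured samples include sample persistence \cite{Karimi}, reinforcement by learning automata \cite{Ayanzadeh}, quantum-assisted genetic algorithms \cite{King}, and iterated annealing with oscillating fields \cite{Barton}. We know of no proof that any of these methods solves random regular XORSAT in polynomial time.

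In this paper, we give such a proof for a local QR algorithm in ordinary quantum mechanics. The success probability is at least $1-2^{-N}$ for every satisfiable instance of bounded degree, including those of the ensemble studied in Ref.~\cite{QR18}. The restrictions on the controller are an essential part of the result, since an unrestricted controller could learn the instance and then run Gaussian elimination. Ours only stores measured bits and returns them to the site from which they came. It never combines data from different sites, and the instance enters only through the static problem Hamiltonian. The price is three auxiliary spins and a transverse field that grows polynomially with $N$.

Two classical ideas underlie the construction. Grouping the spins that behave alike in a few samples, and optimizing over flips of whole groups, is the genetic renormalization of Houdayer and Martin \cite{HM}. Solving a linear system by maintaining a random population, imposing one equation at a time and recombining the survivors, is due to Raghavendra \cite{Raghavendra}; see Ref.~\cite{Fliege} for an extension and Refs.~\cite{Babai,BD} for earlier algorithms of a similar kind. In those solvers the constraints are tested, and the algebraic recombination is performed, by a classical computer. Here both operations result from annealing under a weak local reinforcement. This requires a new analysis of the population, because several clauses appear at once, the annealer can return strings that are not affine combinations of the samples, and some runs fail.

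Section \ref{S1} fixes the notation. The reinforcement term is introduced in Sec.~\ref{S2} and the full algorithm in Sec.~\ref{S3}. The results are stated and proved in Sec.~\ref{S4}, and we conclude in Sec.~\ref{S5}. Two estimates on the quantum dynamics are derived in the Appendixes.

\section{Problem statement and definitions}\label{S1}
An instance consists of $N$ spins $\sigma_i=\pm1$ and $M\ge1$ clauses, with energy
\begin{align}
E(\boldsymbol\sigma)=\sum_{a=1}^M\Big(1-J_a\prod_{i\in\partial a}\sigma_i\Big),\qquad J_a=\pm1 .
\end{align}
Each set $\partial a$ contains $K$ distinct spins, and each spin belongs to at most $L$ clauses, so that $M\le NL/K$. The instance is satisfiable if $E$ vanishes somewhere. In the random regular ensemble every spin has degree $L$, the graph is uniformly random, and the $J_a$ are independent fair signs. Such instances are satisfiable with high probability for $L<K$ \cite{MM}. The benchmark of Ref.~\cite{QR18} is $(K=4,L=3)$.

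The problem Hamiltonian and the driver are
\begin{align}
H_c=\sum_{a}\Big(1-J_a\prod_{i\in\partial a}\sigma_i^z\Big),\qquad H_x=-\Gamma\sum_i\sigma_i^x .
\end{align}
We set $\hbar=1$ and write $|\pm\rangle$ for the eigenstates of $\sigma^x$.

For $0\le\ell\le N$, let $E_\ell$ be the energy of the clauses contained in $\{1,\dots,\ell\}$, and define
\begin{align}
A_\ell=\{\boldsymbol\sigma\in\{\pm1\}^\ell: E_\ell(\boldsymbol\sigma)=0\}.
\end{align}
Thus $A_0$ contains only the empty string and $A_N$ is the solution set. With $\sigma_i=(-1)^{x_i}$, each clause is an affine equation over $\mathbb F_2$, and the sitewise product of strings is their sum. Below, \emph{subspace} means a nonempty affine subspace. For a satisfiable instance every $A_\ell$ is a subspace, and hence it contains the product of any three of its elements. Distances between probability distributions are total variation distances.

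\section{Quantum Reinforcement Algorithm}\label{S2}
The QR Hamiltonian has the form
\begin{align}\label{HQR}
H_{QR}(t)=H_c+H_x+H_r(t),
\end{align}
in which only the reinforcement $H_r$ depends on time. In the one-local algorithm of Ref.~\cite{QR18}, $H_r$ applies to spin $i$ a longitudinal field proportional to $\tanh^{-1}m_i$, where $m_i$ is its magnetization. For even $K$ the global spin flip is a symmetry of $H_c+H_x$, so the exact magnetizations vanish in a symmetric state. It is then the sampling that switches the feedback on. We make this explicit by using just three samples.

\subsection{Local reinforcement from three samples}\label{S21}
Let $\boldsymbol\sigma^1,\boldsymbol\sigma^2,\boldsymbol\sigma^3\in\{\pm1\}^\ell$ be three stored strings, which we call the parents. For $i\le\ell$, let $b_i$ be the sign of the sample magnetization $(\sigma_i^1+\sigma_i^2+\sigma_i^3)/3$. Put $k(i)=0$ if the parents agree at site $i$. Otherwise, let $k(i)\in\{1,2,3\}$ be the index of the parent in the minority. We add three control spins with Pauli operators $\tau_k^{x,z}$, set $\tau_0^z=1$, and define
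\begin{align}\label{Hr}
H_r(t)=-\Gamma r(t)\sum_{i\le\ell}b_i\,\tau^z_{k(i)}\sigma_i^z-\gamma(t)\sum_{k=1}^3\tau_k^x .
\end{align}
This term is two-local, and the coupling of site $i$ depends only on three bits recorded at site $i$. The spins $i>\ell$ are not reinforced. When all control spins point up, each reinforced spin feels a field in the direction of its magnetization, as in the one-local algorithm. Flipping control spin $k$ reverses the field wherever parent $k$ is outvoted.

A control configuration $\boldsymbol\tau\in\{\pm1\}^3$ therefore favors the string
\begin{align}
w_i(\boldsymbol\tau)=b_i\tau_{k(i)},\qquad i\le\ell,\qquad \tau_0=1 .
\end{align}
We call these strings the candidates and denote their set by $V$. The map $\boldsymbol\tau\mapsto\mathbf w(\boldsymbol\tau)$ is affine. Hence $V$ is a subspace with at most eight elements, and all of them have equally many preimages. If only $\tau_k$ is negative, the candidate is the parent $\boldsymbol\sigma^k$. If all three are negative, it takes the minority value at every site of disagreement, so it is the product of the parents. In summary,
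\begin{align}\label{V}
\boldsymbol\sigma^1,\ \boldsymbol\sigma^2,\ \boldsymbol\sigma^3,\ \boldsymbol\sigma^1\boldsymbol\sigma^2\boldsymbol\sigma^3\in V,\qquad |V|\le 8 .
\end{align}

\section{The reinforced annealing protocol}\label{S3}
A single run is specified by an accuracy parameter $0<\eta\le1/10$. Define
\begin{gather}
r_1=\frac{\eta}{\sqrt N},\qquad \mu=\frac{r_1}{\sqrt{1+r_1^2}},\qquad \Lambda=\ln\frac{M}{\eta^2},\qquad g(s)=\frac{M}{\eta}\,e^{-\Lambda s},\label{par1}\\
T=\frac{\Lambda^2M^6}{\eta^8\mu^K},\qquad \Gamma=\frac{M^2T}{\eta}.\label{par2}
\end{gather}
The function $g$ decreases from $M/\eta$ at $s=0$ to $\eta$ at $s=1$. Given $\ell$ and three parents, we prepare all $N+3$ spins in the state $|+\rangle$. The system then evolves under Eq.~(\ref{HQR}) in two steps:
\begin{itemize}
\item \emph{Annealing.} For $0\le t\le T$, we take $r(t)=r_1$ and $\gamma(t)=\mu^Kg(t/T)$.
\item \emph{Readout.} For a further time $\pi/(2\sqrt2\,\Gamma)$, we take $r(t)=1$ and $\gamma(t)=0$.
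\end{itemize}
Finally, $\sigma_1^z,\dots,\sigma_\ell^z$ are measured projectively. The resulting string is the output, and the quantum state is discarded.

The controller keeps a pool of $N_p$ strings, with repetitions allowed. The strings are initially empty. For each stage $\ell=1,\dots,N$ it does the following:
\begin{enumerate}
\item Append an independent fair sign to every string in the pool.
\item Perform $N_p$ runs, each with three parents drawn independently and uniformly from the pool. Then replace the pool by the $N_p$ outputs. We call this one generation.
\item Repeat step 2 until $t_0$ generations have been completed.
\end{enumerate}
No output is tested or rejected. To fix $t_0$ and $N_p$, let $j$ be the smallest integer with $R\equiv3^j\ge L+1$, and set
\begin{gather}
\kappa=\frac{18^{-R}}{8},\qquad \delta=\frac{2^{-L}\kappa}{36},\qquad t_0=\lceil37\ln(1/\kappa)\rceil+j,\label{par3}\\
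N_p=\Big\lceil\delta^{-2}\ln\big[N(t_0+1)\,2^{(N+1)(L+1)}\big]\Big\rceil .\label{par4}
\end{gather}
Since $R<3(L+1)$, we have $1/\delta=2^{O(L)}$, $t_0=O(L)$ and $N_p=2^{O(L)}N$. All the parameters depend only on $N,M,K$ and $L$.

\section{Results and Discussion}\label{S4}
\begin{theorem}\label{main}
There is an absolute constant $C\ge1$ with the following property. Take any satisfiable instance and run the protocol with $\eta=\delta/(2C)$. With probability at least $1-2^{-N}$, at least one third of the strings in the final pool are solutions. This remains true if each output, independently with probability at most $\delta/2$, is replaced by an arbitrary string.
\end{theorem}

For fixed $K$ and $L$, the protocol uses $Nt_0N_p=O(N^2)$ runs, with
\begin{align}\label{cost}
T=O(N^{6+K/2}\ln^2N),\qquad \Gamma=O(N^{8+K/2}\ln^2N).
\end{align}
The total evolution time and the norm of the Hamiltonian are thus both polynomial. They remain polynomial for fixed $K$ and $L=O(\ln N)$. The theorem therefore also covers satisfiable random XORSAT instances with Poisson degrees, at any fixed clause density.

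The proof has two parts. Proposition \ref{run} determines the output of one run, and Proposition \ref{pool} shows that such runs carry the pool to the solutions. The theorem follows at once, since the two sources of error add up to at most $C\eta+\delta/2=\delta$.

\subsection{The output of a single run}\label{S41}
\begin{proposition}\label{run}
There is an absolute constant $C\ge1$ such that, for any parents with $V\cap A_\ell\neq\emptyset$, the output of a run is within distance $C\eta$ of the uniform distribution on $V\cap A_\ell$.
\end{proposition}

\noindent\emph{Proof.} All implied constants in this proof are absolute. In the annealing step we write $H_{QR}=H_0+Y(t)$, where
\begin{align}
H_0=H_x-\Gamma r_1\sum_{i\le\ell}b_i\tau^z_{k(i)}\sigma_i^z,\qquad Y(t)=H_c-\gamma(t)\sum_k\tau_k^x .
\end{align}
For each value of $\boldsymbol\tau$, $H_0$ describes independent spins. With $\tan\theta=r_1$, their ground state is
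\begin{align}
|\Phi_{\boldsymbol\tau}\rangle=\bigotimes_{i\le\ell}\Big(\cos\frac\theta2\,|+\rangle+w_i(\boldsymbol\tau)\sin\frac\theta2\,|-\rangle\Big)\otimes|+\rangle^{\otimes(N-\ell)} .
\end{align}
Its energy does not depend on $\boldsymbol\tau$. The eight states $|\boldsymbol\tau\rangle|\Phi_{\boldsymbol\tau}\rangle$ are therefore an orthonormal basis of the ground space of $H_0$, and the gap above this space is at least $2\Gamma$. Let $P$ be the projector onto it. We also have
\begin{align}\label{close}
\big\||\Phi_{\boldsymbol\tau}\rangle-|+\rangle^{\otimes N}\big\|^2=2\Big(1-\cos^\ell\frac\theta2\Big)\le\frac{Nr_1^2}{4}=\frac{\eta^2}{4}.
\end{align}

In the product state $|\Phi_{\boldsymbol\tau}\rangle$, the expectation of $\sigma_i^z$ is $\mu w_i(\boldsymbol\tau)$ for $i\le\ell$ and zero otherwise. So a clause that contains an unreinforced spin contributes only a constant to $PH_cP$, and every other clause acquires the same weight $\mu^K$. Flipping $\tau_k$ changes the state of the $N_k$ spins with $k(i)=k$, and each of them contributes an overlap $\cos\theta$. In the above basis we obtain
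\begin{align}\label{heff}
PY(t)P=\mathrm{const}+\mu^Kh(t/T),\qquad h(s)=D(\boldsymbol\tau)-g(s)\sum_{k=1}^3c_k\tau_k^x ,
\end{align}
where $D(\boldsymbol\tau)=E_\ell(\mathbf w(\boldsymbol\tau))$ and $c_k=(1+r_1^2)^{-N_k/2}\in[1/2,1]$. The function $D$ takes values in $\{0,2,\dots,2M\}$. Its zero set $Z$ is nonempty by assumption.

Since $\mu^K\le\eta$, we have $\gamma(t)\le M$. It follows that $\|Y(t)\|\le5M$ and $\int_0^T\|\dot Y\|dt\le3M$. By Eq.~(\ref{leak}) of Appendix \ref{app-1}, replacing $Y$ with $PYP$ changes the evolved state of any unit vector in the ground space by at most
\begin{align}
\frac{13M+50M^2T}{2\Gamma}=O(\eta).
\end{align}
By Eq.~(\ref{close}), the initial state is within $\eta/2$ of the vector in the ground space that corresponds to $|{+}{+}{+}\rangle$. We may thus study the three control spins alone, evolving under $h$ for the time $\mu^KT=\Lambda^2M^6\eta^{-8}$.

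Let $\phi$ be the positive normalized ground state of $h(1)$. Appendix \ref{app-2} shows that the control spins end within $O(\eta)$ of $\phi$, up to a phase. It also shows that the distribution $\phi(\boldsymbol\tau)^2$ is within $3\eta/2$ of the uniform distribution on $Z$. Using Eq.~(\ref{close}) again, the state at time $T$ is within $O(\eta)$, up to a phase, of
\begin{align}
\sum_{\boldsymbol\tau}\phi(\boldsymbol\tau)|\boldsymbol\tau\rangle|+\rangle^{\otimes N}.
\end{align}

During the readout, omitting $H_c$ changes the state by at most $2M\pi/(2\sqrt2\,\Gamma)=O(\eta)$. The remaining Hamiltonian conserves $\boldsymbol\tau$. On a spin $i\le\ell$ it acts as $-\sqrt2\,\Gamma n_i$, where $n_i=(\sigma_i^x+w_i\sigma_i^z)/\sqrt2$ and $n_i^2=1$. The propagator is $e^{\mathrm i\pi n_i/2}=\mathrm in_i$, and $n_i|+\rangle$ is the eigenstate of $\sigma_i^z$ with eigenvalue $w_i$. Up to an error $O(\eta)$, the measurement therefore returns $\mathbf w(\boldsymbol\tau)$ with $\boldsymbol\tau$ uniform on $Z$. All candidates have equally many preimages, so this string is uniform on $V\cap A_\ell$. \hfill$\square$

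Equation (\ref{close}) explains why the first-order transition of standard QA plays no role. The $N$ problem spins stay close to the quantum paramagnet throughout the annealing. A weak polarization suffices to transfer the energies of the candidates to the control spins, and it leaves the overlaps $c_k$ of order one. The control spins can then tunnel between candidates that differ on a finite fraction of the sites.

\subsection{The evolution of the pool}\label{S42}
We call the runs $\delta$-accurate if, given any history and any parents with $V\cap A_\ell\ne\emptyset$, the output is within distance $\delta$ of the uniform distribution on $V\cap A_\ell$. Nothing is assumed when this set is empty.

\begin{proposition}\label{pool}
If the instance is satisfiable and the runs are $\delta$-accurate, then with probability at least $1-2^{-N}$ at least one third of the final pool belongs to $A_N$.
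\end{proposition}

\noindent\emph{Proof.} Let $\nu(W)$ be the fraction of the pool that lies in $W$. We prove the following statement by induction on $\ell$:
\begin{align}\label{inv}
\nu(W)\ge4\kappa\ \text{ after stage $\ell$, for all subspaces $W\subseteq A_\ell$ of codimension at most $L$.}
\end{align}
Codimensions are taken inside $A_\ell$. The statement is trivial for $\ell=0$.

\emph{Sampling errors.} Consider one generation and a subspace $W$ as in Eq.~(\ref{inv}). Let $p(W)$ be the mean of $|V\cap W|/|V\cap A_\ell|$ over the choice of parents from the current pool, with $0/0$ read as zero. Given the past, each output lies in $W$ with probability at least $p(W)-\delta$. By the Azuma--Hoeffding inequality \cite{Hoeffding}, the new pool satisfies
\begin{align}\label{sample}
\nu'(W)\ge p(W)-2\delta ,
\end{align}
except with probability $e^{-2N_p\delta^2}$. With the same exceptional probability, the fraction in $W$ after step 1 is at least its conditional mean minus $\delta$.

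Each $W$ is cut out of $A_\ell$ by $L$ affine equations, so there are at most $2^{(N+1)L}$ choices for it. The pool is updated $N(t_0+1)$ times. By Eq.~(\ref{par4}) and a union bound, all these estimates hold together with probability at least $1-2^{-N}$. We assume from now on that they do.

\emph{Adding a spin.} Let $q$ be the minimum of $\nu(W)$ over the subspaces $W\subseteq A_\ell$ of codimension zero or one. Such a $W$ is obtained from $A_{\ell-1}\times\{\pm1\}$ by imposing the clauses that first appear at stage $\ell$, and at most one further equation. There are at most $L$ new clauses, and all of them contain spin $\ell$.

Let $\overline W\subseteq A_{\ell-1}$ be the projection of $W$ that deletes spin $\ell$. If there is a new clause, the projection is injective and $\dim\overline W\ge(\dim A_{\ell-1}+1)-(L+1)$. If there is none, then $\dim\overline W\ge\dim W-1\ge\dim A_{\ell-1}-1$. In both cases $\overline W$ has codimension at most $L$, so it holds a fraction at least $4\kappa$ of the previous pool. Each of these strings enters $W$ with probability at least $1/2$ when a sign is appended. After step 1 we therefore have
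\begin{align}
q\ge2\kappa-\delta\ge\kappa .
\end{align}

\emph{Restoring the balance.} Let $W$ have codimension at most one, and suppose that some parent lies in $W$. By Eq.~(\ref{V}), $V\cap A_\ell$ is a subspace that meets $W$, so at least half of it lies in $W$. Equation (\ref{sample}) gives
\begin{align}
q'\ge f(q)-2\delta,\qquad f(q)=\frac{1-(1-q)^3}{2}.
\end{align}
The function $f$ is increasing, and $f(q)\ge19q/18$ for $q\le1/3$. Since $2\delta\le\kappa/36$, it follows that
\begin{align}\label{grow}
q'\ge\min\Big\{\frac13,\ \frac{37}{36}\,q\Big\}\qquad\text{whenever } q\ge\kappa .
\end{align}
As $\ln(37/36)\ge1/37$, we reach $q\ge1/3$ after $t_0-j$ generations. This bound persists for the rest of the stage.

\emph{Filling the smaller subspaces.} Now let $W$ have codimension $d\le L$. Choose an affine surjection $\pi:A_\ell\to\mathbb F_2^d$ with $W=\pi^{-1}(0)$. For $0\le t\le j$, let $p_t(u)=\nu(\pi^{-1}(u))$ after $t_0-j+t$ generations. The total mass of $p_t$ is at most one.

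If three parents in $A_\ell$ have labels $u_1,u_2,u_3$, their product is in $A_\ell$ and has label $u_1+u_2+u_3$. By Eq.~(\ref{V}), it is one of at most eight candidates. Equation (\ref{sample}) thus implies
\begin{align}\label{conv}
p_{t+1}(u)\ge\tfrac18\,p_t^{*3}(u)-2\delta ,
\end{align}
where $*3$ denotes the threefold convolution on $\mathbb F_2^d$.

We compare this with the recursion $v_0=p_0$, $v_{t+1}=v_t^{*3}/8$, whose solution gives $v_j=8^{-(R-1)/2}p_0^{*R}$. Let $y_t=\min(v_t,p_t)$ pointwise, and let $e_t=\sum_u[v_t(u)-y_t(u)]$. The nonnegative function $v_t^{*3}-y_t^{*3}$ bounds $v_t^{*3}-p_t^{*3}$ from above. Its total mass is $(\sum v_t)^3-(\sum y_t)^3\le3e_t$. Hence $e_{t+1}\le3e_t/8+2^{L+1}\delta$. Since $e_0=0$, we get $e_j\le2^{L+2}\delta\le\kappa$.

It remains to bound $v_j(0)$. Let $G=\sum_up_0(u)$, so that $1/3\le G\le1$. A nontrivial character $\chi$ of $\mathbb F_2^d$ splits $A_\ell$ into two subspaces of codimension one, each of mass at least $1/3$. Its Fourier coefficient therefore obeys $|\hat p_0(\chi)|\le G-2/3\le G/3$. By Fourier inversion and $R\ge L+1$,
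\begin{align}
p_0^{*R}(0)=2^{-d}\sum_\chi\hat p_0(\chi)^R\ge2^{-d}G^R\big(1-2^d3^{-R}\big)\ge2^{-L-1}3^{-R}\ge6^{-R}.
\end{align}
Since $\sqrt8<3$, this gives $v_j(0)\ge18^{-R}=8\kappa$. Then $\nu(W)=p_j(0)\ge v_j(0)-e_j\ge4\kappa$, which proves Eq.~(\ref{inv}).

At the end of stage $N$, the bound $q\ge1/3$ applied to $W=A_N$ is the claim. \hfill$\square$

Proposition \ref{pool} also gives a classical algorithm. An error-free run is obtained by evaluating $E_\ell$ on the candidates and returning a uniformly random minimizer. For fixed $K$ and $L$, this three-parent form of genetic renormalization \cite{HM} solves every satisfiable instance in $O(N^3)$ operations, with probability at least $1-2^{-N}$.

\subsection{Two samples are not enough}\label{S43}
With two parents, the analog of Eq.~(\ref{Hr}) has one control spin, coupled to the sites where the parents differ. The only candidates are the parents themselves. An error-free run then selects one of them according to $E_\ell$, but it cannot recombine them.

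\begin{proposition}\label{two}
Consider the error-free two-sample protocol, with any number of generations, on the random regular ensemble with $(K=4,L=3)$. With high probability over the graph, the success probability averaged over the signs $J_a$ is at most $N_p2^{-N/4}$.
\end{proposition}

\noindent\emph{Proof.} Take $\ell=\lfloor0.7N\rfloor$, and let $M'$ be the number of clauses not contained in $\{1,\dots,\ell\}$. The pool after stage $\ell$ is independent of the signs of these clauses. Every later string extends one of its $N_p$ members. Each of the at most $N_p2^{N-\ell}$ extensions satisfies these clauses with probability $2^{-M'}$. The success probability is therefore at most $N_p2^{N-\ell-M'}$.

The ensemble is invariant under relabeling, so we may regard the first $\ell$ spins as a uniformly random subset. The mean of $M'$ is then $\frac34(1-0.7^4)N+O(1)$. Each clause overlaps $O(1)$ others, and the containment events of disjoint clauses have nonpositive covariance. The variance of $M'$ is thus $O(N)$. By Chebyshev's inequality, $M'\ge0.56N$ with high probability, and then $N-\ell-M'\le-N/4$ for large $N$. \hfill$\square$

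On the benchmark of Ref.~\cite{QR18}, passing from two samples to three therefore reduces the required pool size from exponential to linear.

\section{Conclusion}\label{S5}
We have shown that a local reinforcement, computed from three measurements of each spin, enables a quantum annealer to solve every satisfiable XORSAT instance of bounded degree in polynomial time. The exponentially decaying success probability observed in Ref.~\cite{QR18} is replaced by one that is exponentially close to one. No equilibrium assumption or exact expectation value is needed, and the measurements are part of the analysis. In particular, the XORSAT benchmark is not exponentially hard for all annealers with site-local feedback.

The result has clear limits. It concerns the rule (\ref{Hr}), and does not decide the asymptotic behavior of the particular one-local algorithm simulated in Ref.~\cite{QR18}. The exponents in Eq.~(\ref{cost}) and the constants in Eq.~(\ref{par3}) are far from practical, and we have not optimized them. The control spins must couple to an extensive number of problem spins. The exponential cost of standard QA on this benchmark is taken from Refs.~\cite{Jorg,Hen,Farhi,QR18} and is not proved here.

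It would be useful to know whether a transverse field of order one suffices, and whether the control spins can be replaced by a network of bounded degree. The rule itself makes no reference to parity constraints, so it can also be tried on other constraint satisfaction problems, where our proof does not apply.

\appendix

\section{Restriction to the low-energy subspace}\label{app-1}
We derive the standard strong-coupling estimate in the form needed above; see Ref.~\cite{Burgarth} for general bounds of this type. Shift the energy so that $H_0P=0$, and put $Q=1-P$. Let $S$ be the inverse of $H_0$ on the range of $Q$, extended by zero. Then $H_0S=Q$ and $\|S\|\le1/(2\Gamma)$.

Let $\psi$ and $\xi$ start from the same unit vector in the range of $P$, and evolve under $H_0+Y(t)$ and $PY(t)P$, respectively. Set $\tilde\xi=\xi-SY\xi$. Using $\mathrm i\dot\xi=PY\xi$ and $H_0\xi=0$, we find
\begin{align}
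\mathrm i\frac{d\tilde\xi}{dt}-(H_0+Y)\tilde\xi=\big(-\mathrm iS\dot Y-SYPY+YSY\big)\xi .
\end{align}
If $\|Y(t)\|\le v$, the right-hand side has norm at most $(\|\dot Y\|+2v^2)/(2\Gamma)$. Moreover, $\|\tilde\xi-\xi\|\le v/(2\Gamma)$ at both ends of the evolution. Duhamel's formula then gives
\begin{align}\label{leak}
\|\psi(T)-\xi(T)\|\le\frac{1}{2\Gamma}\Big(2v+\int_0^T\|\dot Y\|\,dt+2v^2T\Big).
\end{align}

\section{Annealing of the control spins}\label{app-2}
Consider the Hamiltonian $h=D-g\sum_kc_k\tau_k^x$ of Eq.~(\ref{heff}), for $\eta\le g\le M/\eta$. By the Perron--Frobenius theorem it has a unique normalized ground state $\phi>0$. Its energy $e$ satisfies $-3g\le e\le0$, where the upper bound follows from a trial configuration in $Z$.

\subsection{The energy gap}\label{app-21}
We bound the gap $\Delta$ by the path method \cite{DS}. Let $\boldsymbol\tau^{(k)}$ be $\boldsymbol\tau$ with spin $k$ flipped. The eigenvalue equation reads $g\sum_kc_k\phi(\boldsymbol\tau^{(k)})=[D(\boldsymbol\tau)-e]\phi(\boldsymbol\tau)$. Since $c_k\ge1/2$, it implies
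\begin{align}\label{ratio}
\phi(\boldsymbol\tau^{(k)})\le\rho\,\phi(\boldsymbol\tau),\qquad \rho=\frac{4M}{g}+6\le\frac{10M}{\eta}.
\end{align}
Write a real normalized first excited state as $F\phi$. The same equation gives
\begin{align}
\Delta=\langle F\phi|(h-e)|F\phi\rangle\ge\frac g2\,\Sigma,\qquad \Sigma\equiv\sum_{\{u,v\}}\phi(u)\phi(v)[F(u)-F(v)]^2,
\end{align}
where the sum runs over the edges of the three-dimensional cube.

Join two configurations $\boldsymbol\tau,\boldsymbol\tau'$ by a shortest path, which has at most three edges. By Eq.~(\ref{ratio}), each edge $\{u,v\}$ of the path obeys $\phi(\boldsymbol\tau)\phi(\boldsymbol\tau')\le\rho^2\phi(u)\phi(v)$. The Cauchy--Schwarz inequality then yields $\phi(\boldsymbol\tau)\phi(\boldsymbol\tau')[F(\boldsymbol\tau)-F(\boldsymbol\tau')]^2\le3\rho^2\Sigma$. Since $F\phi$ is normalized and orthogonal to $\phi$,
\begin{align}
1=\sum_{\{\boldsymbol\tau,\boldsymbol\tau'\}}\phi(\boldsymbol\tau)^2\phi(\boldsymbol\tau')^2[F(\boldsymbol\tau)-F(\boldsymbol\tau')]^2\le3\rho^2\Sigma\sum_{\{\boldsymbol\tau,\boldsymbol\tau'\}}\phi(\boldsymbol\tau)\phi(\boldsymbol\tau')\le\frac{21}{2}\rho^2\Sigma .
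\end{align}
The sums run over unordered pairs, and we used $(\sum\phi)^2\le8$. We conclude that
\begin{align}\label{gap}
\Delta\ge\frac{g}{21\rho^2}\ge\frac gB,\qquad B=\frac{2100M^2}{\eta^2}.
\end{align}

\subsection{The adiabatic evolution}\label{app-22}
At $s=0$, write $h=h_x+D$. The driver $h_x$ has ground state $|{+}{+}{+}\rangle$, ground energy $e_x$, and a gap of at least $g(0)=M/\eta$. Also, $e\le e_x+2M$. Projecting $(h_x-e)\phi=-D\phi$ onto the excited states of $h_x$, we see that the component of $\phi$ orthogonal to $|{+}{+}{+}\rangle$ has norm at most $2M/(M/\eta-2M)=O(\eta)$.

Next we use Theorem 3 of Ref.~\cite{JRS}. Let $h(s)$ be a twice continuously differentiable family of Hermitian matrices with a simple ground state and gap $\Delta(s)$. Start in the ground state of $h(0)$ and evolve under $h(t/T')$ for a time $T'$. The theorem states that the component orthogonal to the final ground state has norm at most
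\begin{align}
\frac1{T'}\left[\frac{\|h'(0)\|}{\Delta(0)^2}+\frac{\|h'(1)\|}{\Delta(1)^2}+\int_0^1\Big(\frac{\|h''\|}{\Delta^2}+\frac{7\|h'\|^2}{\Delta^3}\Big)ds\right].
\end{align}
In our case $\|h'\|\le3\Lambda g$, $\|h''\|\le3\Lambda^2g$, $g\ge\eta$ and $\Lambda\ge1$. By Eq.~(\ref{gap}), the bound is $O(\Lambda^2B^3/(\eta T'))$. This is $O(\eta)$ for $T'=\mu^KT=\Lambda^2M^6\eta^{-8}$.

\subsection{The final ground state}\label{app-23}
At $s=1$ we have $g=\eta$, so $\langle\phi|D|\phi\rangle\le e+3\eta\le3\eta$. Since $D\ge2$ outside $Z$, the weight of $\phi^2$ outside $Z$ is at most $3\eta/2$.

Finally, $\phi$ is constant on $Z$. Each clause contributes to $D$ a term $1\pm\prod_{k\in I}\tau_k$, for some $I\subseteq\{1,2,3\}$. If $\boldsymbol\tau,\boldsymbol\tau'\in Z$, all these terms vanish at both points, so each of the monomials equals one at $\boldsymbol\tau\boldsymbol\tau'$. Flipping the control spins on which $\boldsymbol\tau$ and $\boldsymbol\tau'$ differ therefore leaves $D$ unchanged. This flip also commutes with the driver, so it preserves the unique positive ground state, and $\phi(\boldsymbol\tau)=\phi(\boldsymbol\tau')$. Hence $\phi^2$ is within distance $3\eta/2$ of the uniform distribution on $Z$.

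\end{document}
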